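\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{R}^{d\times d}_{\mathrm{sym}}}
\newcommand{\SD}{\mathrm{SD}(d)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\LU}{\mathrm{LU}}
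\newcommand{\dif}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}

\begin{document}
\title[Relaxation of functionals with Hencky growth]{A short proof of the relaxation theorem for integral functionals with Hencky growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the relaxation formula of Kosiba and Rindler for
\[
\F[u]:=\int_\Omega f(\E u)\,\dif x
\]
in the Temam--Strang space. The integrand is symmetric-quasiconvex and grows linearly in the deviator and quadratically in the trace. The upper and the lower estimate come from the same elementary inequality for $f$, and one test function handles both regular and singular points. The subcritical lower bound in the original theorem is never used and can be dropped. The proof also gives the relaxation theorem in $\BD$.
\end{abstract}

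\maketitle

\section{Introduction}

In Hencky's model of plasticity, the displacement $u:\Omega\to\R^d$ of a body minimizes an energy that is quadratic in the change of volume but grows only linearly in the shear. Here $\Omega\subset\R^d$ is a bounded Lipschitz domain and $d\ge2$. The convex theory is developed in~\cite{AG,Temam}, and the relaxation of the convex model was identified by Mora~\cite{Mora}. We consider the possibly non-convex functionals
\[
\F[u,\Omega]:=\int_\Omega f(\E u)\,\dif x,\qquad \E u:=\tfrac12(\nabla u+\nabla u^T),
\]
where, for some $0<m\le M$ and all $A\in\Sym$,
\begin{equation}\label{eq:growth}
mN(A)\le f(A)\le M(1+N(A)),\qquad N(A):=(\tr A)^2+|\dev A|.
\end{equation}
As usual, $\dev A:=A-d^{-1}(\tr A)\Id$ is the projection onto the space $\SD$ of trace-free symmetric matrices.

Recall that $u\in\LL^1(\Omega;\R^d)$ belongs to $\BD(\Omega)$ if $Eu:=\frac12(Du+Du^T)$ is a finite measure. We write $Eu=\E u\,\Leb+E^su$ for its Lebesgue decomposition, and $u\in\LD(\Omega)$ if $E^su=0$. The \emph{Temam--Strang space} and the natural domain of $\F$ are, respectively,
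\[
\UU(\Omega):=\{u\in\BD(\Omega):\div u\in\LL^2(\Omega)\},\qquad \LU(\Omega):=\UU(\Omega)\cap\LD(\Omega).
\]
The problem is to compare, for $u\in\UU(\Omega)$, the relaxation
\[
\F_*[u,\Omega]:=\inf\Bigl\{\liminf_{h\to\infty}\F[u_h,\Omega]:\ (u_h)\subset\LU(\Omega),\ u_h\wstar u\text{ in }\UU(\Omega)\Bigr\}
\]
with the functional
\[
\overline\F[u,\Omega]:=\int_\Omega f(\E u)\,\dif x+\int_\Omega f^\#_{\dev}\Bigl(\frac{\dif E^su}{\dif|E^su|}\Bigr)\,\dif|E^su|,
\qquad
f^\#_{\dev}(D):=\limsup_{\substack{\SD\ni D'\to D\\ s\to\infty}}\frac{f(sD')}{s}.
\]

Extending a result of Jesenko and Schmidt~\cite{JS}, Kosiba and Rindler~\cite[Theorem~1.1]{KR} proved that $\F_*=\overline\F$ if $f$ is symmetric-quasiconvex, satisfies~\eqref{eq:growth}, and obeys the subcritical lower bound
\begin{equation}\label{eq:subcritical}
f(A)\ge f^\#_{\dev}(\dev A)-M\bigl(|\tr A|^\gamma+|\dev A|^\delta+1\bigr)
\end{equation}
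for some $\gamma\in[0,2)$ and $\delta\in[0,1)$. We give a shorter proof of their theorem, in which~\eqref{eq:subcritical} plays no role.

\begin{theorem}\label{thm:main}
Let $f:\Sym\to[0,\infty)$ be continuous and assume that
\begin{enumerate}
\item $f$ satisfies~\eqref{eq:growth};
\item $f$ is symmetric-quasiconvex:
\[
|\omega|f(A)\le\int_\omega f(A+\E\psi)\,\dif y
\]
for all bounded Lipschitz domains $\omega$, all $A\in\Sym$ and all $\psi\in\WW^{1,\infty}_0(\omega;\R^d)$.
\end{enumerate}
Then $\F_*[u,\Omega]=\overline\F[u,\Omega]$ for every $u\in\UU(\Omega)$.
\end{theorem}

\begin{remark}
It is asked in~\cite{KR} whether (1) and (2) imply~\eqref{eq:subcritical}. They do not. The convex integrand
\[
f(A):=(\tr A)^2+\int_0^{|\dev A|}\Bigl(2-\frac1{\log(e+s)}\Bigr)\,\dif s
\]
satisfies~\eqref{eq:growth}, but $f^\#_{\dev}(D)-f(D)\ge|D|/\log(e+|D|)$ on $\SD$.
\end{remark}

In~\cite{JS,KR} the upper estimate rests on an area-strict continuity theorem for $\overline\F$. At regular points the lower estimate uses approximate differentiability and a slicing argument. At singular points it uses a convex comparison integrand, which is either assumed to exist or supplied by the Kirchheim--Kristensen convexity theorem~\cite{KK}. In addition, \cite{KR} shows that $\F_*[u,\cdot]$ is a measure. None of these steps occurs below. Besides textbook facts, we use only Bogovskii's solution of the divergence equation on a ball and the De~Philippis--Rindler theorem on the polar of $E^su$. Both are also used in~\cite{JS,KR}.

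Our starting point is the inequality
\begin{equation}\label{eq:key}
f(A+D)\le f(A)+H(D),\qquad A\in\Sym,\ D\in\SD,
\end{equation}
where $H$ is convex, positively $1$-homogeneous, and equal to $f^\#_{\dev}$ at every possible polar $P$ of $E^su$. Together with Jensen's inequality, it gives the upper estimate. The main observation is that it also gives the lower estimate. After blowing up at a singular point, $u$ is close to a smooth map $w$ with $\E w=\theta P$ and $0\le\theta\le K$. We test quasiconvexity with $u_h-w$ at the matrix $KP$, instead of at the mean strain. If boundary values on the unit ball $B$ are ignored, this reads
\[
|B|f(KP)\le\int_B f\bigl(\E u_h+(K-\theta)P\bigr)\,\dif y\le\int_B f(\E u_h)\,\dif y+H(P)\int_B(K-\theta)\,\dif y.
\]
Since $f(KP)=KH(P)+o(K)$, the terms containing $K$ cancel in the blow-up limit and leave the lower bound $H(P)\int_B\theta\,\dif y$. Nothing needs to be known about the shape of $w$. We thus also avoid the rigidity theory for singular blow-ups used in~\cite{Rindler,CFV} and~\cite[Section~4]{KR}.

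Several ingredients are borrowed. For isotropic linear growth, the bound~\eqref{eq:key} in directions of convexity is a known consequence of the three-slope inequality, see~\cite[Section~2]{KK} and~\cite{KRa}. Lemma~\ref{lem:H} adapts it to mixed growth. Blowing up the limit of the energy measures is the method of Fonseca and M\"uller~\cite{FM}, and the radii are selected as by Ambrosio and Dal~Maso~\cite{ADM}. The correction of cut-offs by Bogovskii's theorem follows~\cite{JS,KR}. The recovery sequence is the classical mollification with a partition of unity, cf.~\cite{AG,Temam}.

The same proof covers linear growth, and a standard argument removes the quasiconvexity assumption. Let
\[
SQf(A):=\inf\Bigl\{\frac1{|B|}\int_B f(A+\E\psi)\,\dif y:\ \psi\in\WW^{1,\infty}_0(B;\R^d)\Bigr\}.
\]

\begin{theorem}\label{thm:second}
Let $f:\Sym\to[0,\infty)$ be continuous.
\begin{enumerate}
\item If~\eqref{eq:growth} holds, then $\F_*$ is given on $\UU(\Omega)$ by $\overline\F$ with $SQf$ in place of $f$.
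\item If instead $m|A|\le f(A)\le M(1+|A|)$, then the weak* relaxation of $\F$ from $\LD(\Omega)$ to $\BD(\Omega)$ is
\[
\int_\Omega SQf(\E u)\,\dif x+\int_\Omega(SQf)^\#\Bigl(\frac{\dif E^su}{\dif|E^su|}\Bigr)\,\dif|E^su|,
\]
where $g^\#(A):=\limsup_{A'\to A,\,s\to\infty}g(sA')/s$.
\end{enumerate}
\end{theorem}

Part (2) is the second theorem of~\cite{KR}.

\section{Preliminaries}\label{sec:prelim}

We write $B_t:=B(0,t)$ for open balls, $B:=B_1$, $a\odot b:=\frac12(a\otimes b+b\otimes a)$, and $\norm{\cdot}_p$ for $\LL^p$-norms. Mollifiers are non-negative. An exponent $1<q<d/(d-1)$ is fixed throughout.

\subsection{Measure theory}
We denote by $\dif\mu/\dif\lambda$ the density of the part of $\mu$ that is absolutely continuous with respect to $\lambda$. The next statement combines Theorem~2.22 and Corollary~2.23 of~\cite{AFP}.

\begin{theorem}[Besicovitch]\label{thm:bes}
Let $\lambda$ be a positive and $\mu$ a vector-valued finite Radon measure on $\Omega$. Then, for $\lambda$-a.e.\ $x_0$,
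\[
\Bigl|\mu-\frac{\dif\mu}{\dif\lambda}(x_0)\,\lambda\Bigr|(B(x_0,r))=o\bigl(\lambda(B(x_0,r))\bigr)\qquad\text{as }r\downarrow0.
\]
\end{theorem}

\subsection{Function spaces}
Weak* convergence in $\BD(\Omega)$ means that $u_h\to u$ in $\LL^1$ and $Eu_h\wstar Eu$ as measures. In $\UU(\Omega)$ one also requires $\div u_h\rightharpoonup\div u$ in $\LL^2$. In either space, a bounded sequence that converges in $\LL^1$ converges weakly*, because its derivatives converge as distributions.

The embedding $\BD(\Omega)\subset\LL^q(\Omega;\R^d)$ is compact. Moreover, for each $u\in\BD(B)$ there is a rigid deformation $R$, that is, an affine map with $\E R=0$, such that
\begin{equation}\label{eq:poincare}
\norm{u+R}_q\le C|Eu|(B),\qquad C=C(d,q).
\end{equation}
See~\cite[Chapter~II]{Temam} for both facts. We also need~\cite[Theorem~1.7]{DPR}.

\begin{theorem}[De Philippis--Rindler]\label{thm:dpr}
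If $u\in\BD(\Omega)$, then at $|E^su|$-a.e.\ point the polar $\dif E^su/\dif|E^su|$ has the form $a\odot b$ with $a,b\in\R^d\setminus\{0\}$.
\end{theorem}

If $u\in\UU(\Omega)$, then $\tr E^su=0$, so the polar lies $|E^su|$-a.e.\ in the cone
\[
\mathcal S:=\{a\odot b:\ a\cdot b=0\}\subset\SD.
\]
This cone is invariant under multiplication by real numbers. It contains a basis of $\SD$, formed by the matrices $e_i\odot e_j$ for $i<j$ and $(e_i+e_d)\odot(e_i-e_d)$ for $i<d$.

\subsection{Generalized convexity}
From here to the end of Section~\ref{sec:proof}, $f$ is as in Theorem~\ref{thm:main}. The map $F\mapsto f(\frac12(F+F^T))$ is quasiconvex, hence rank-one convex~\cite[Theorem~5.3]{Dac}. In other words, $f$ is convex on every line with a direction $a\odot b$.

\begin{lemma}\label{lem:H}
The function
\[
H(D):=\sup\Bigl\{\frac{f(A+sD)-f(A)}s:\ A\in\Sym,\ s>0\Bigr\},\qquad D\in\SD,
\]
is convex and positively $1$-homogeneous, satisfies~\eqref{eq:key}, and obeys $0\le H(D)\le L|D|$ for some constant $L$. Moreover,
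\begin{equation}\label{eq:H-cone}
H(P)=\lim_{s\to\infty}\frac{f(sP)}s=f^\#_{\dev}(P)\qquad\text{for }P\in\mathcal S.
\end{equation}
\end{lemma}

\begin{proof}
Homogeneity, subadditivity and~\eqref{eq:key} follow from the definition, and $H\ge0$ because $f\ge0$. Let $P\in\mathcal S$. By convexity, the difference quotients defining $H(P)$ increase with $s$ to
\[
\sigma(A):=\lim_{s\to\infty}\frac{f(A+sP)}s.
\]
Since $\tr P=0$, \eqref{eq:growth} gives $0\le\sigma\le M|P|$. As a pointwise limit, $\sigma$ is convex on every line with a direction $a\odot b$. Being bounded, it is constant on these lines. Their directions span $\Sym$, so $\sigma$ is constant and $H(P)=\sigma(0)\le M|P|$.

Expanding $D$ in a basis contained in $\mathcal S$ and using subadditivity, we get $H(D)\le L|D|$. By~\eqref{eq:key}, $f$ is then Lipschitz on $\SD$, whence $f^\#_{\dev}(P)=\sigma(0)$.
\end{proof}

\subsection{Functionals}
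For symmetric matrix fields on a bounded open set $\omega$, the bound~\eqref{eq:growth} and Vitali's convergence theorem show that
\begin{equation}\label{eq:cont}
\norm{G_j-G}_1+\norm{\tr G_j-\tr G}_2\to0\quad\Longrightarrow\quad\int_\omega f(G_j)\,\dif x\to\int_\omega f(G)\,\dif x
\end{equation}
whenever $G\in\LL^1$ and $\tr G\in\LL^2$. Consequently,
\begin{equation}\label{eq:qc}
|B|f(A)\le\int_Bf(A+\E\psi)\,\dif y\qquad\text{if }\psi\in\LU(B_2)\text{ vanishes outside }B.
\end{equation}
To see this, test quasiconvexity on $B_2$ with mollifications of $\psi$, pass to the limit by~\eqref{eq:cont}, and subtract $|B_2\setminus B|f(A)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove the comparison inequality described in the introduction, now with its boundary terms (Lemma~\ref{lem:comparison}). Proposition~\ref{prop:upper} then gives $\F_*\le\overline\F$, and Proposition~\ref{prop:lower} obtains $\F_*\ge\overline\F$ from two applications of the lemma.

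To use~\eqref{eq:key}, we must make error terms trace-free. The following classical result does this, see~\cite{Bog} or~\cite[Theorem~III.3.1]{Galdi}.

\begin{theorem}[Bogovskii]\label{thm:bog}
Let $B'$ be a ball and let $g\in\LL^q(B')$ have mean zero. There is $z\in\WW^{1,q}_0(B';\R^d)$ with $\div z=g$ and $\norm{z}_{\WW^{1,q}}\le C(B',q)\norm{g}_q$.
\end{theorem}

For each $0<t<1$ we fix a cut-off function $\varphi=\varphi_t\in\CC^\infty_c(B;[0,1])$ that equals $1$ on $B_t$.

\begin{lemma}\label{lem:comparison}
Let $(u_h)\subset\LU(B)$ converge in $\LL^q$ to $u\in\UU(B)$, and let $f(\E u_h)\Leb\wstar\mu$ in $B$. Suppose that $w\in\CC^1(\overline B;\R^d)$ satisfies
\[
\E w=A+\theta P,\qquad\text{where }A\in\Sym,\quad P\in\SD,\quad\theta\in\CC(\overline B;[0,K]).
\]
Then, for $0<t<1$,
\begin{multline}\label{eq:comparison}
|B|\bigl(f(A+KP)-KH(P)\bigr)+H(P)\int_B\varphi\theta\,\dif y\\
\le\mu(B)+c(A)\,(\Leb+\mu)(B\setminus B_t)+C(t)\bigl(\norm{u-w}_q+\norm{\div u-\tr A}_1^2\bigr).
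\end{multline}
The constants depend only on $f,d,q$ and the indicated argument.
\end{lemma}

\begin{proof}
Let $\eta$ be the indicator function of $B\setminus B_t$ divided by $|B\setminus B_t|$. Put
\[
\xi_h:=\int_B\nabla\varphi\cdot(u_h-w)\,\dif y.
\]
Since $\div w=\tr A$, integration by parts gives
\begin{equation}\label{eq:xi}
\lim_{h\to\infty}|\xi_h|=\Bigl|\int_B\varphi\,(\div u-\tr A)\,\dif y\Bigr|\le\norm{\div u-\tr A}_1.
\end{equation}
Theorem~\ref{thm:bog} provides $z_h\in\WW^{1,q}_0(B;\R^d)$ with
\[
\div z_h=\nabla\varphi\cdot(u_h-w)-\xi_h\eta,\qquad\norm{\nabla z_h}_q\le C(t)\norm{u_h-w}_q.
\]
Our test function is $\psi_h:=\varphi(u_h-w)-z_h$, extended by zero. In $B$ it satisfies
\[
A+KP+\E\psi_h=G_h+(K-\varphi\theta)P+D_h,
\]
where
\begin{align*}
G_h&:=\varphi\,\E u_h+(1-\varphi)A+d^{-1}\xi_h\eta\,\Id,\\
D_h&:=\nabla\varphi\odot(u_h-w)-\E z_h-d^{-1}\xi_h\eta\,\Id.
\end{align*}
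By the choice of $z_h$, we have $\tr D_h=0$ and $\norm{D_h}_1\le C(t)\norm{u_h-w}_q$. In particular $\div\psi_h=\tr G_h-\tr A\in\LL^2(B)$, so~\eqref{eq:qc} applies to $\psi_h$ at the matrix $A+KP$. Since $K-\varphi\theta\ge0$, \eqref{eq:key} yields
\begin{equation}\label{eq:tested}
|B|f(A+KP)\le\int_Bf(G_h)\,\dif y+H(P)\int_B(K-\varphi\theta)\,\dif y+C(t)\norm{u_h-w}_q.
\end{equation}

On $B_t$ we have $f(G_h)=\varphi f(\E u_h)$. On $B\setminus B_t$, \eqref{eq:growth} and the convexity of $N$ give
\begin{align*}
f(G_h)&\le M\bigl(1+2\varphi N(\E u_h)+2N(A)+2\xi_h^2\eta^2\bigr)\\
&\le c(A)\bigl(1+\varphi f(\E u_h)\bigr)+C(t)\xi_h^2.
\end{align*}
The sets $\operatorname{supp}\varphi$ and $\operatorname{supp}\varphi\setminus B_t$ are compact in $B$, and mass on compact sets is upper semicontinuous under weak* convergence of positive measures. With~\eqref{eq:xi} we obtain
\[
\limsup_{h\to\infty}\int_Bf(G_h)\,\dif y\le\mu(B)+c(A)(\Leb+\mu)(B\setminus B_t)+C(t)\norm{\div u-\tr A}_1^2.
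\]
Now let $h\to\infty$ in~\eqref{eq:tested}.
\end{proof}

\begin{proposition}[Upper estimate]\label{prop:upper}
For every $u\in\UU(\Omega)$ there are maps $u_\varepsilon\in\LU(\Omega)$ such that $u_\varepsilon\wstar u$ in $\UU(\Omega)$ as $\varepsilon\downarrow0$ and
\[
\limsup_{\varepsilon\downarrow0}\F[u_\varepsilon,\Omega]\le\overline\F[u,\Omega].
\]
\end{proposition}

\begin{proof}
Take a locally finite partition of unity $(\zeta_i)_{i\ge1}\subset\CC_c^\infty(\Omega;[0,1])$. Choose mollifiers $\rho_i$ such that the supports of $\rho_i*\zeta_i$ form a locally finite family of compact subsets of $\Omega$. We also require that convolution with $\rho_i$ change each of the following functions by at most $2^{-i}\varepsilon$ in the stated norm:
\[
\zeta_iu\ \text{ and }\ \zeta_i\E u\ \text{ in }\LL^1,\qquad\zeta_i\div u\ \text{ in }\LL^2,\qquad\nabla\zeta_i\odot u\ \text{ in }\LL^q.
\]
Then $v_\varepsilon:=\sum_i\rho_i*(\zeta_iu)$ satisfies $\norm{v_\varepsilon-u}_1\le\varepsilon$ and $\E v_\varepsilon=G_\varepsilon+S_\varepsilon+T_\varepsilon$, where
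\[
G_\varepsilon:=\sum_i\rho_i*(\zeta_i\E u),\quad S_\varepsilon:=\sum_i\rho_i*(\zeta_iE^su),\quad T_\varepsilon:=\sum_i\rho_i*(\nabla\zeta_i\odot u).
\]
We have $\norm{G_\varepsilon-\E u}_1\le\varepsilon$ and $\norm{\tr G_\varepsilon-\div u}_2\le\varepsilon$. The field $S_\varepsilon$ is trace-free, with $\norm{S_\varepsilon}_1\le|E^su|(\Omega)$. Since $\sum_i\nabla\zeta_i=0$,
\[
T_\varepsilon=\sum_i\bigl(\rho_i*(\nabla\zeta_i\odot u)-\nabla\zeta_i\odot u\bigr),
\]
so $T_\varepsilon$ has mean zero and $\norm{T_\varepsilon}_q\le\varepsilon$.

Extend $T_\varepsilon$ by zero to a fixed ball containing $\Omega$. Theorem~\ref{thm:bog} gives $z_\varepsilon$ with $\div z_\varepsilon=\tr T_\varepsilon$ and $\norm{z_\varepsilon}_{\WW^{1,q}}\le C\varepsilon$. Set $u_\varepsilon:=v_\varepsilon-z_\varepsilon$, so that $\div u_\varepsilon=\tr G_\varepsilon$. These maps lie in $\LU(\Omega)$, are bounded in $\UU(\Omega)$, and converge to $u$ in $\LL^1$, hence weakly*. By~\eqref{eq:key},
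\[
\F[u_\varepsilon,\Omega]\le\int_\Omega f(G_\varepsilon)\,\dif x+\int_\Omega H(S_\varepsilon)\,\dif x+L\norm{T_\varepsilon-\E z_\varepsilon}_1.
\]
The first term tends to $\int_\Omega f(\E u)\,\dif x$ by~\eqref{eq:cont}, and the last tends to zero. For the middle term, let $P:=\dif E^su/\dif|E^su|$. Jensen's inequality for the convex, positively $1$-homogeneous function $H$ gives
\[
\int_\Omega H(S_\varepsilon)\,\dif x\le\sum_i\int_\Omega\rho_i*\bigl(\zeta_iH(P)|E^su|\bigr)\,\dif x=\int_\Omega H(P)\,\dif|E^su|.
\]
Finally, $H(P)=f^\#_{\dev}(P)$ holds $|E^su|$-a.e.\ by Theorem~\ref{thm:dpr} and~\eqref{eq:H-cone}.
\end{proof}

\begin{proposition}[Lower estimate]\label{prop:lower}
If $(u_h)\subset\LU(\Omega)$ converges in $\LL^1$ to $u\in\UU(\Omega)$, then
\[
\liminf_{h\to\infty}\F[u_h,\Omega]\ge\overline\F[u,\Omega].
\]
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $\F[u_h,\Omega]$ has a finite limit and that $f(\E u_h)\Leb\wstar\mu$ in $\Omega$. By~\eqref{eq:growth} the sequence is bounded in $\BD(\Omega)$, so $u_h\to u$ in $\LL^q$. Put $\lambda:=|E^su|$. Since $\lambda\perp\Leb$,
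\[
\lim_{h\to\infty}\F[u_h,\Omega]\ge\mu(\Omega)\ge\int_\Omega\frac{\dif\mu}{\dif\Leb}\,\dif x+\int_\Omega\frac{\dif\mu}{\dif\lambda}\,\dif\lambda.
\]
It remains to bound the two densities from below.

Given $B(x_0,r)\subset\Omega$ and a rigid deformation $R_r$, define on $B$
\[
u^r(y):=r^{-1}u(x_0+ry)+R_r(y),\qquad\mu^r(V):=r^{-d}\mu(x_0+rV).
\]
Then $Eu^r(V)=r^{-d}Eu(x_0+rV)$. Rescaling each $u_h$ in the same way shows that Lemma~\ref{lem:comparison} applies to the pair $(u^r,\mu^r)$.

\medskip
\textit{Regular points.}
By Theorem~\ref{thm:bes}, at $\Leb$-a.e.\ $x_0$ we have
\[
|Eu^r-A\Leb|(B)\to0,\qquad|\mu^r-\kappa\Leb|(B)\to0\qquad\text{as }r\downarrow0,
\]
where $A:=\E u(x_0)$ and $\kappa:=\frac{\dif\mu}{\dif\Leb}(x_0)<\infty$. In particular, $\norm{\div u^r-\tr A}_1\to0$. Let $w(y):=Ay$. By~\eqref{eq:poincare} we can choose $R_r$ so that $\norm{u^r-w}_q\to0$. Using~\eqref{eq:comparison} with $P=0$ and $\theta=K=0$, and letting $r\downarrow0$, we find
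\[
f(A)\le\kappa+c(A)(1+\kappa)(1-t^d).
\]
As $t\uparrow1$, this gives $\frac{\dif\mu}{\dif\Leb}(x_0)\ge f(\E u(x_0))$.

\medskip
\textit{Singular points.}
Define
\[
\alpha_r:=\frac{\lambda(B(x_0,r))}{r^d},\qquad\lambda^r(V):=\frac{\lambda(x_0+rV)}{\lambda(B(x_0,r))},\qquad v^r:=\frac{u^r}{\alpha_r},
\]
so that $\lambda^r$ is a probability measure on $B$. We differentiate the measures $Eu$, $\mu$ and $(1+|\div u|^2)\Leb$ with respect to $\lambda$; the last has density zero. By Theorems~\ref{thm:bes} and~\ref{thm:dpr}, at $\lambda$-a.e.\ $x_0$ we have
\[
P:=\frac{\dif E^su}{\dif\lambda}(x_0)\in\mathcal S,\qquad\kappa:=\frac{\dif\mu}{\dif\lambda}(x_0)<\infty,
\]
and, as $r\downarrow0$,
\begin{equation}\label{eq:singular}
|Ev^r-P\lambda^r|(B)\to0,\qquad\Bigl|\frac{\mu^r}{\alpha_r}-\kappa\lambda^r\Bigr|(B)\to0,\qquad\frac{1+\norm{\div u^r}_2^2}{\alpha_r}\to0.
\end{equation}

Fix $0<t<1$. Since $\alpha_r\to\infty$, the inequality $\alpha_{tr}\ge\alpha_r$ holds for infinitely many of the radii $r=t^k$, $k\in\mathbb N$. From now on we use only such radii. They satisfy
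\begin{equation}\label{eq:doubling}
\lambda^r(B_t)=t^d\alpha_{tr}/\alpha_r\ge t^d.
\end{equation}
By~\eqref{eq:poincare} we can choose $R_r$ so that $(v^r)$ is bounded in $\BD(B)$. Along a subsequence, $v^r\to v$ in $\LL^q$ and $\lambda^r\wstar\nu\ge0$ in $B$. From~\eqref{eq:singular} and~\eqref{eq:doubling} we get
\[
Ev=P\nu,\qquad\int_B\varphi\,\dif\nu\ge t^d.
\]

For $0<\varepsilon<\frac12$ let $\rho_\varepsilon$ be a mollifier supported in $B_\varepsilon$, and put
\[
w_\varepsilon(y):=(\rho_\varepsilon*v)\bigl((1-2\varepsilon)y\bigr),\qquad
\theta_\varepsilon(y):=(1-2\varepsilon)\,(\rho_\varepsilon*\nu)\bigl((1-2\varepsilon)y\bigr).
\]
These functions are smooth on $\overline B$, with $\E w_\varepsilon=\theta_\varepsilon P$ and $0\le\theta_\varepsilon\le K_\varepsilon$ for some $K_\varepsilon\in(0,\infty)$. As $\varepsilon\downarrow0$, we have $w_\varepsilon\to v$ in $\LL^q$ and $\int_B\varphi\theta_\varepsilon\,\dif y\to\int_B\varphi\,\dif\nu$.

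Apply Lemma~\ref{lem:comparison} to $(u^r,\mu^r)$ with $A=0$, $w=\alpha_rw_\varepsilon$, $\theta=\alpha_r\theta_\varepsilon$ and $K=\alpha_rK_\varepsilon$. After division by $\alpha_r$, it states that
\begin{multline*}
|B|\Bigl(\frac{f(\alpha_rK_\varepsilon P)}{\alpha_r}-K_\varepsilon H(P)\Bigr)+H(P)\int_B\varphi\theta_\varepsilon\,\dif y\\
\le\frac{\mu^r(B)}{\alpha_r}+c(0)\frac{(\Leb+\mu^r)(B\setminus B_t)}{\alpha_r}+C(t)\Bigl(\norm{v^r-w_\varepsilon}_q+\frac{\norm{\div u^r}_1^2}{\alpha_r}\Bigr).
\end{multline*}
Let $r\downarrow0$ with $\varepsilon$ and $t$ fixed. The first bracket tends to zero by~\eqref{eq:H-cone}. The divergence term tends to zero by~\eqref{eq:singular} and the Cauchy--Schwarz inequality. Using~\eqref{eq:singular} and~\eqref{eq:doubling} for the terms with $\mu^r$, we arrive at
\[
H(P)\int_B\varphi\theta_\varepsilon\,\dif y\le\kappa+c(0)\kappa(1-t^d)+C(t)\norm{v-w_\varepsilon}_q.
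\]
Letting $\varepsilon\downarrow0$ gives $t^dH(P)\le\kappa+c(0)\kappa(1-t^d)$. Finally, as $t\uparrow1$,
\[
\frac{\dif\mu}{\dif\lambda}(x_0)=\kappa\ge H(P)=f^\#_{\dev}(P).\qedhere
\]
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together prove Theorem~\ref{thm:main}.

\section{Relaxation in $\BD$ and general integrands}

We prove Theorem~\ref{thm:second} in two steps.

\medskip
\textit{Step 1: symmetric-quasiconvex integrands of linear growth.}
In Sections~\ref{sec:prelim} and~\ref{sec:proof}, replace $N(A)$ by $|A|$, the space $\SD$ by $\Sym$, the cone $\mathcal S$ by the cone of all $a\odot b$, and $\UU,\LU$ by $\BD,\LD$. Lemma~\ref{lem:H} holds with the same proof and with $f^\#$ in place of $f^\#_{\dev}$. The implication~\eqref{eq:cont} needs no hypothesis on the trace.

Since~\eqref{eq:key} is now valid for all symmetric $D$, no corrections are necessary. We take $z_h=0$, $\xi_h=0$ and $z_\varepsilon=0$, and omit all conditions on divergences and traces, as well as the divergence term in~\eqref{eq:comparison}. The rest is unchanged. This proves part (2) when $f$ is symmetric-quasiconvex.

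\medskip
\textit{Step 2: general integrands.}
In both parts of the theorem, $SQf$ is symmetric-quasiconvex, by~\cite[Theorem~6.9]{Dac} applied to $F\mapsto f(\frac12(F+F^T))$. It is therefore separately convex and continuous. Jensen's inequality for the convex lower bound shows that it has the same growth as $f$. Hence Propositions~\ref{prop:upper} and~\ref{prop:lower} hold for $SQf$. The lower estimate for $f$ follows from $f\ge SQf$.

For the upper estimate, let $\varepsilon>0$, and let $v\in\LU(\Omega)$ in part (1) or $v\in\LD(\Omega)$ in part (2). Almost every $x$ is a Lebesgue point of $\E v$ and, in part (1), an $\LL^2$-Lebesgue point of $\div v$. At such a point choose $\psi_x\in\WW^{1,\infty}_0(B;\R^d)$ attaining the infimum in $SQf(\E v(x))$ to within $\varepsilon/2$. By~\eqref{eq:cont}, applied to $f$ and to $SQf$, all small $r$ satisfy $r\norm{\psi_x}_\infty\le\varepsilon$ and
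\[
\int_Bf\bigl(\E v(x+ry)+\E\psi_x(y)\bigr)\,\dif y\le\int_BSQf\bigl(\E v(x+ry)\bigr)\,\dif y+\varepsilon|B|.
\]
Vitali's covering theorem gives finitely many disjoint balls $B(x,r)\Subset\Omega$ of this kind, outside of which the integral of $f(\E v)$ is at most $\varepsilon$. Add $r\psi_x((\,\cdot-x)/r)$ to $v$ on each of them. The resulting map $\tilde v$ lies in the same space as $v$ and satisfies
\[
\norm{\tilde v-v}_\infty\le\varepsilon,\qquad\F[\tilde v,\Omega]\le\int_\Omega SQf(\E v)\,\dif x+\varepsilon(1+|\Omega|).
\]
Apply this to the maps $v=u_\varepsilon$ that Proposition~\ref{prop:upper} provides for $SQf$. The new maps converge to $u$ in $\LL^1$ and are bounded by coercivity, so they converge weakly*. This gives the upper estimate and completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{ADM} L.~Ambrosio and G.~Dal~Maso, \emph{On the relaxation in $BV(\Omega;\R^m)$ of quasi-convex integrals}, J. Funct. Anal. \textbf{109} (1992), 76--97.

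\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AG} G.~Anzellotti and M.~Giaquinta, \emph{Existence of the displacement field for an elasto-plastic body subject to Hencky's law and von Mises yield condition}, Manuscripta Math. \textbf{32} (1980), 101--136.

\bibitem{Bog} M.~E.~Bogovskii, \emph{Solution of the first boundary value problem for an equation of continuity of an incompressible medium}, Dokl. Akad. Nauk SSSR \textbf{248} (1979), 1037--1040.

\bibitem{CFV} M.~Caroccia, M.~Focardi and N.~Van~Goethem, \emph{On the integral representation of variational functionals on $BD$}, SIAM J. Math. Anal. \textbf{52} (2020); arXiv:1907.11478.

\bibitem{Dac} B.~Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.

\bibitem{DPR} G.~De~Philippis and F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

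\bibitem{FM} I.~Fonseca and S.~M\"uller, \emph{Relaxation of quasiconvex functionals in $BV(\Omega,\R^p)$ for integrands $f(x,u,\nabla u)$}, Arch. Ration. Mech. Anal. \textbf{123} (1993), 1--49.

\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{JS} M.~Jesenko and B.~Schmidt, \emph{Homogenization and the limit of vanishing hardening in Hencky plasticity with non-convex potentials}, Calc. Var. Partial Differential Equations \textbf{57} (2018); arXiv:1703.09443.

\bibitem{KK} B.~Kirchheim and J.~Kristensen, \emph{On rank one convex functions that are homogeneous of degree one}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 527--558.

\bibitem{KR} K.~Kosiba and F.~Rindler, \emph{On the relaxation of integral functionals depending on the symmetrized gradient}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{151} (2021); arXiv:1903.05771.

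\bibitem{KRa} J.~Kristensen and B.~Rai\c{t}\u{a}, \emph{Oscillation and concentration in sequences of PDE constrained measures}, Arch. Ration. Mech. Anal. \textbf{246} (2022); arXiv:1912.09190.

\bibitem{Mora} M.~G.~Mora, \emph{Relaxation of the Hencky model in perfect plasticity}, J. Math. Pures Appl. \textbf{106} (2016), 725--743.

\bibitem{Rindler} F.~Rindler, \emph{Lower semicontinuity for integral functionals in the space of functions of bounded deformation via rigidity and Young measures}, Arch. Ration. Mech. Anal. \textbf{202} (2011), 63--113.

\bibitem{Temam} R.~Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, 1985.

\end{thebibliography}

\end{document}
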